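\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbf{A}}
\newcommand\EE{\mathcal{E}}
\newcommand\GG{\mathcal{G}}
\newcommand\KK{\mathcal{K}}
\newcommand\MM{\mathcal{M}}
\newcommand\JJ{\mathcal{J}}
\newcommand\q{\mathfrak{q}}
\newcommand\m{\mathfrak{m}}
\newcommand\pa{\partial}
\newcommand\na{\nabla_{\!\alpha}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem A}

\begin{document}
\title[Large data scattering in Aharonov-Bohm fields]{Large data scattering for the cubic Klein-Gordon equation in Aharonov-Bohm fields}
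\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite energy solution of the defocusing cubic Klein-Gordon equation in a planar Aharonov-Bohm field scatters. The flux is arbitrary, and no smallness, symmetry or spatial decay is required of the data. For the focusing equation we prove the dichotomy between scattering and blow-up below the sharp energy threshold. The main ingredients are an inverse Strichartz theorem for magnetic Klein-Gordon waves and a local smoothing estimate whose weight is transported by the nonlinear solution. The latter is used to control the non-relativistic limit, which is a mass-critical Schr\"odinger system with two opposite fluxes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The setting and motivation}
Let $\A\in W^{1,\infty}(\mathbb S^1;\R^2)$ satisfy $\A(\hat x)\cdot\hat x=0$, where $\hat x=x/|x|$, and let
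\[
H=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2,\qquad
\alpha=\frac1{2\pi}\int_0^{2\pi}\A(\cos\theta,\sin\theta)\cdot(-\sin\theta,\cos\theta)\,d\theta
\]
be the associated Friedrichs operator on $L^2(\R^2)$ and its flux. We study
\begin{equation}\label{KG}
\pa_t^2u+Hu+u+\mu|u|^2u=0,\qquad \vec u(0)=(u_0,u_1),
\end{equation}
where $u$ is complex valued and $\vec u=(u,\pa_tu)$. The equation is defocusing for $\mu=1$ and focusing for $\mu=-1$. Put $\Omega=\sqrt{1+H}$. The energy space is $\EE=\mathcal D(\Omega)\times L^2$, and its norm and the conserved energy are
\[
\|\vec u\|_\EE^2=\|\Omega u\|_2^2+\|\pa_tu\|_2^2,\qquad E(\vec u)=\tfrac12\|\vec u\|_\EE^2+\tfrac\mu4\|u\|_4^4 .
\]
A global solution \emph{scatters} if there are solutions $u^\pm$ of the linear equation ($\mu=0$) with $\|\vec u(t)-\vec u^\pm(t)\|_\EE\to0$ as $t\to\pm\infty$.

The potential is scaling critical and of long range, so $H$ is not a perturbation of $-\Delta$. Its linear theory is nevertheless well developed. Decay and Strichartz estimates are due to Fanelli, Felli, Fontelos and Primo \cite{FFFP} for the Schr\"odinger equation, to Fanelli, Zhang and Zheng \cite{FZZ} for the wave equation, and to Gao, Yin, Zhang and Zheng \cite{GYZZ} for the Klein-Gordon equation. See \cite{DGZ,YaZh} for wave operators and for several solenoids. The estimates of \cite{GYZZ}, which are our starting point, imply that small solutions of \eqref{KG} scatter. We ask whether the same linear flow describes large solutions.

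Without a field, energy scattering in the plane for powers larger than three was proved by Nakanishi \cite{N}, and in the focusing case by Ibrahim, Masmoudi and Nakanishi \cite{IMN}. The cubic power is the endpoint of that theory. Killip, Stovall and Visan \cite{KSV} treated it for real solutions, using Dodson's theorems \cite{D1,D2} on the mass-critical Schr\"odinger equation. With an Aharonov-Bohm field, the large data results that we know of concern the Schr\"odinger equation and need extra assumptions on the data: radial symmetry (see \cite{MS} and its references), or finite energy and variance in the work of Fanelli, Georgiev, Lucente and Visciglia \cite{FGLV}. For the non-magnetic inverse-square potential, the energy-critical and mass-critical Schr\"odinger equations are treated in \cite{KMVZZ} and \cite{IS}.

\subsection{Main results}
\begin{theorem}[Defocusing case]\label{thm:def}
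Let $\mu=1$ and $\alpha\in\R$. For every $(u_0,u_1)\in\EE$ the solution of \eqref{KG} is global and scatters, and
\begin{equation}\label{bound}
\|u\|_{L^4(\R\times\R^2)}\le C\big(\alpha,E(u_0,u_1)\big).
\end{equation}
\end{theorem}

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and put $\m=\|Q\|_2^2$. The free energy of the static solution $Q$ is $\m/2$.

\begin{theorem}[Focusing case]\label{thm:foc}
Let $\mu=-1$, $\alpha\in\R$ and $E(u_0,u_1)<\m/2$. Then $\|u_0\|_2^2\ne\m$, and:

$\bullet$ if $\|u_0\|_2^2<\m$, the solution is global, scatters and satisfies \eqref{bound};

$\bullet$ if $\|u_0\|_2^2>\m$, the solution blows up in finite time in both directions.
\end{theorem}

\begin{remark}
The threshold is sharp, in that the constant in \eqref{bound} diverges as $E\uparrow\m/2$. Indeed, put a truncation of $(1-\varepsilon)Q$, multiplied by the local gauge factor, far from the solenoid. By finite speed of propagation the solution stays close to $Q$, up to translation and gauge, for as long as we wish.
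\end{remark}

\begin{remark}
For $\alpha\in\Z$ the equation is gauge equivalent to the free one. We prove this case too, because we need it and \cite{KSV} concerns real solutions.
\end{remark}

\subsection{Strategy of the proof}
We use the concentration-compactness method of Kenig and Merle \cite{KM}, in the form developed in \cite{KSV,KMVZZ} for equations with broken symmetries. A sequence of solutions violating \eqref{bound} concentrates on space-time tubes. These tubes have bounded or diverging width, and they either stay at the solenoid or leave it. On wide tubes the equation reduces to its non-relativistic limit (cf.\ \cite{MN,KSV}), in which a particle and an antiparticle see opposite fluxes:
\begin{equation}\label{NLS}
i\pa_tv=(H_\alpha\oplus H_{-\alpha})v+\mu F(v),\qquad
F(v)=\begin{pmatrix}(|v_1|^2+2|v_2|^2)v_1\\(|v_2|^2+2|v_1|^2)v_2\end{pmatrix}.
\end{equation}
Here $H_\alpha$ is the Aharonov-Bohm operator with flux $\alpha$, and the data are only in $L^2$. For tubes that leave the solenoid we can use the following result.

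\begin{theoremA}[\cite{YZ} for $\mu=1$, \cite{CGHY} for $\mu=-1$]
Let $\alpha=0$ and $v(0)\in L^2(\R^2;\mathbb C^2)$, with $\|v(0)\|_2^2<\m/2$ if $\mu=-1$. Then the solution of \eqref{NLS} is global and belongs to $L^4(\R\times\R^2)$.
\end{theoremA}

These papers treat the system with nonlinearity $(2\sum_k|v_k|^2-|v_j|^2)v_j$, $j\in\Z$. Theorem A is the case of two nonzero components. For wide tubes at the solenoid we prove a rigidity theorem.

\begin{proposition}[Rigidity in the non-relativistic limit]\label{prop:rigid}
Let $\alpha\notin\Z$ and $m>0$, with $m\le\m/2$ if $\mu=-1$. Let $\KK$ be the set of data with $\|v(0)\|_2^2\le m$ for which the maximal solution of \eqref{NLS} has infinite $L^4_{t,x}$ norm in both time directions. If $\KK$ is precompact in $L^2$ modulo dilations, then $\KK$ is empty.
\end{proposition}

As in Dodson's work, the proof combines a long-time Strichartz estimate with a virial identity at a slowly varying scale. His bilinear estimates come from interaction Morawetz identities (see also \cite{PV,IT}). These use conservation of momentum, which the solenoid destroys. We use only the mass flux of the low frequencies. Their density moves slowly, so a fast wave crosses it only once, and it can serve as a weight in a local smoothing estimate (Proposition \ref{prop:smooth}). For another recent approach to Dodson's theorem without a field, see \cite{Wa}.

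Section \ref{sec:pre} collects preliminary tools. Sections \ref{sec:smooth} and \ref{sec:rigid} prove Proposition \ref{prop:rigid}. Section \ref{sec:conc} describes how Klein-Gordon waves concentrate, and Section \ref{sec:proof} proves the theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Decay and Strichartz estimates}
After multiplying $u$ by a unimodular function of the polar angle $\theta$, we may assume that
\[
H=H_\alpha=-\na^2,\qquad \na=\nabla-i\alpha\nabla\theta,\qquad \alpha=0\ \text{ or }\ \alpha\notin\Z .
\]
On a sector with a continuous branch of $\theta$ we have $H(e^{i\alpha\theta}f)=-e^{i\alpha\theta}\Delta f$. Write $r=|x|$ and $\q(f)=\|\na f\|_2^2$. Hardy's inequality \cite{LW}, and the diamagnetic inequality combined with \cite{We}, give
\begin{equation}\label{GN}
\|f/r\|_2^2\lesssim\q(f)\quad(\alpha\notin\Z),\qquad \|f\|_4^4\le 2\m^{-1}\|f\|_2^2\,\q(f).
\end{equation}

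\emph{Frequency} refers to the spectrum of $\sqrt H$. Let $P_{\le N}$ be a smooth cutoff in $\sqrt H/N$, equal to one on $[0,1]$ and supported in $[0,2]$. Put $P_{>N}=1-P_{\le N}$, $P_N=P_{\le N}-P_{\le N/2}$, $f_N=P_Nf$, and so on. Sums over frequencies are dyadic. $\MM$ is the Hardy-Littlewood maximal operator, and $\vartheta\in C_c^\infty(\R^2)$ equals one near the origin.

We use \cite[Theorems 1.1, 1.2 and Propositions 3.1, 3.2]{GYZZ} in the following form, which is classical for $\alpha=0$. First,
\begin{equation}\label{disp}
\|e^{itH}\|_{L^1\to L^\infty}\lesssim|t|^{-1},\qquad\|e^{it\Omega}P_{\le\Lambda}\|_{L^1\to L^\infty}\lesssim_\Lambda|t|^{-1}.
\end{equation}
Second, put $\|\vec w\|_{1/2}=\|\Omega^{1/2}w\|_2+\|\Omega^{-1/2}\pa_tw\|_2$. If $(\pa_t^2+1+H)w=f$, then
\begin{align}
\|w\|_{L^4_{t,x}}+\sup_t\|\vec w(t)\|_{1/2}&\lesssim\|\vec w(0)\|_{1/2}+\|f\|_{L^{4/3}_{t,x}+L^1_tL^2_x},\label{str1}\\
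\|w\|_{L^q_tL^p_x}&\lesssim\|\vec w(0)\|_\EE+\|f\|_{L^1_tL^2_x},\qquad\tfrac1q+\tfrac1p=\tfrac12,\quad 2\le p\le8.\label{str2}
\end{align}

By \eqref{disp}, $e^{itH}$ also satisfies the usual Strichartz estimates. The standard contraction argument in $L^4_{t,x}$ gives the local theory and the small data theory for \eqref{KG} and \eqref{NLS}. It also gives \emph{stability}. Suppose a function has bounded $L^4_{t,x}$ norm on an interval and solves the equation up to an error that is small in $L^{4/3}_{t,x}$. Then solutions with nearby data exist on that interval, and they stay close to it in $L^4_{t,x}$ and, uniformly in time, in the data norm. The data norm is $\|\cdot\|_{1/2}$ for \eqref{KG} and $\|\cdot\|_2$ for \eqref{NLS}.

For scalar functions put $F(u)=|u|^2u$. This map is locally Lipschitz from $\mathcal D(\Omega)$ to $L^2$, so a solution of \eqref{KG} continues as long as it is bounded in $\EE$. Moreover $\|F(u)\|_{L^1L^2}\le\|u\|_{L^4_{t,x}}\|u\|^2_{L^{8/3}L^8}$. Using \eqref{str2} on intervals with small $L^4$ norm, we find
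\begin{equation}\label{L1L2}
\|F(u)\|_{L^1(I;L^2)}\le C\big(\|\vec u\|_{L^\infty(I;\EE)},\|u\|_{L^4(I\times\R^2)}\big).
\end{equation}
In particular, for solutions bounded in $\EE$, the bound \eqref{bound} implies scattering.

\subsection{The energy threshold}
If $\mu=1$, set $E_*=\infty$ and $\GG=\EE$. If $\mu=-1$, set $E_*=\m/2$ and
\[
\GG=\{\vec u\in\EE:\ E(\vec u)<\m/2,\ \|\vec u\|_\EE^2<2\m\}.
\]
In the latter case \eqref{GN} gives $E\ge\frac12\|\vec u\|_\EE^2-\frac1{8\m}\|\vec u\|_\EE^4$. Hence in both cases $\GG$ is open and invariant, its solutions are global, and $E\ge\frac14\|\vec u\|^2_\EE$ on $\GG$. When $\mu=-1$ this last inequality holds whenever $\|\vec u\|_\EE^2\le2\m$, and on $\GG$ the quantity $\|\vec u\|_\EE^2$ stays away from $2\m$ if $E$ stays away from $E_*$.

\begin{lemma}\label{lem:var}
Let $\mu=-1$ and $E(u_0,u_1)<\m/2$. Either $\|u_0\|_2^2<\m$ and $(u_0,u_1)\in\GG$, or $\|u_0\|_2^2>\m$ and the solution blows up in both time directions.
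\end{lemma}

\begin{proof}
Put $y=\|u\|_2^2$. By \eqref{GN},
\[
(\m-y)(\m-\q(u))\ge\m\big(\m-2E+\|\pa_tu\|_2^2\big)>\m\|\pa_tu\|_2^2 .
\]
Thus $y\neq\m$. If $y<\m$, then $\q(u)<\m$ and $\|\pa_tu\|_2^2<\m-y$, so $\vec u\in\GG$. If $y>\m$, then $y$ and $\q(u)$ exceed $\m$ at all times, and
\[
y''=6\|\pa_tu\|_2^2+2y+2\q(u)-8E\ge\tfrac32(y')^2/y+4\m-8E .
\]
On an infinite half-line, $y^{-1/2}$ would be positive and concave and would tend to zero, which is impossible. This is the argument of \cite{PS}.
\end{proof}

\subsection{Weighted estimates}
Put $k^j_N(x)=N^2\la Nx\ra^{-j}$ and $f^{[N]}=k_N^{10}*|f|$. The heat kernel of $H$ is dominated by the free one \cite{MOR}. As is well known (see \cite[Chapter 7]{Ou}), this implies
\begin{equation}\label{ker}
|m(H/N^2)(x,y)|\lesssim_{m,j}k_N^j(x-y),\qquad m\in C_c^\infty(\R),\quad j\ge0 .
\end{equation}
A bounded Lipschitz function $\omega\ge0$ is an \emph{$N$-weight} if
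\[
|\nabla\omega|\lesssim N\omega,\qquad \omega(x)\lesssim\la N(x-y)\ra^{10}\omega(y).
\]
If the exponent $10$ can be replaced by $3$, Young's inequality also gives $\|\omega f^{[M]}\|_2\lesssim\|\omega f\|_2$ for $M\gtrsim N$.

\begin{lemma}\label{lem:w}
Let $\omega$ be an $N$-weight and $M\gtrsim N$.

{\rm(a)} $\|\omega\,m(H/M^2)f\|_2\lesssim\|\omega f\|_2$ for $m\in C_c^\infty(\R)$.

{\rm(b)} If $f$ has frequency $\lesssim M$, then $\|\omega\na f\|_2\lesssim M\|\omega f\|_2$. Moreover $|f|\lesssim f^{[M]}$ and $|\na f|\lesssim(M+r^{-1})f^{[M]}$.

{\rm(c)} If $f$ has frequency $\gtrsim M$, then $\|\omega\na H^{-1}f\|_2\lesssim M^{-1}\|\omega f\|_2$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{ker}. The first claim in (b) follows from (a) and the identity $\q(\omega f)=\Re\la\omega^2f,Hf\ra+\|f\nabla\omega\|_2^2$. By \eqref{ker}, $|f|+M^{-2}|Hf|\lesssim f^{[M]}$. Now apply the interior gradient estimate for Poisson's equation to $e^{-i\alpha\theta}f$ on a disc of radius $\min(r/2,1/M)$. Part (c) follows by summing (b) over the dyadic pieces of $f$.
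\end{proof}

\subsection{A virial inequality}
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi(r)=1/r$ for $r\ge2$. Put $g(r)=\int_0^r\chi^2$, $d=g'+g/r$, $\chi_\rho=\chi(r/\rho)$, and
\[
X_\rho=g(r/\rho)\pa_r+\tfrac1{2\rho}d(r/\rho).
\]
This operator is skew-adjoint. Since $g\lesssim\min(r,1)$, Lemma \ref{lem:w}(b) gives
\begin{equation}\label{Xpt}
|X_\rho f|\lesssim(M+\rho^{-1})f^{[M]}\quad\text{if $f$ has frequency}\lesssim M .
\end{equation}
When it acts on pairs, $H$ stands for $H_\alpha\oplus H_{-\alpha}$.

\begin{lemma}\label{lem:vir}
For $f\in\mathcal D(H)$,
\begin{equation}\label{vir1}
\rho\Re\la X_\rho f,Hf\ra\ge\q(\chi_\rho f)-C\rho^{-2}\|\chi_\rho f\|_2^2 .
\end{equation}
Suppose also that $\|f\|_2^2\le m$. If $\mu=-1$, assume $m<\m$ for scalar $f$ and $m\le\m/2$ for pairs. Then, with $c,C>0$ depending on $m$,
\begin{equation}\label{vir2}
\rho\Re\la X_\rho f,Hf+\mu F(f)\ra\ge c\,\q(\chi_\rho f)+c\|f\|_4^4-C\|f\|^4_{L^4(r>\rho)}-C\rho^{-2}.
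\end{equation}
\end{lemma}

\begin{proof}
By scaling let $\rho=1$ and $X=X_1$. Integration by parts on $C_c^\infty(\R^2\setminus\{0\})$, followed by a density argument, shows that for $f$ in the form domain
\[
\frac d{ds}\q(e^{sX}f)\Big|_{s=0}=\int 2g'|\pa_rf|^2+\frac{2g}{r^3}|(\pa_\theta-i\alpha)f|^2-\frac12(\Delta d)|f|^2\,dx .
\]
For $f\in\mathcal D(H)$ the left side equals $2\Re\la Xf,Hf\ra$, because $\q(e^{sX}f)-\q(f)\ge2\Re\la e^{sX}f-f,Hf\ra$ for both signs of $s$. Now \eqref{vir1} follows from $g/r\ge g'=\chi^2$ and $|\Delta d|+|\chi\Delta\chi|\lesssim\chi^2$.

Put $U(f)=F(f)\cdot\bar f$. Then
\[
\Re\la Xf,F(f)\ra=\tfrac14\int d\,U(f)=\tfrac12\int U(\chi f)+O\big(\|f\|_{L^4(r>1)}^4\big).
\]
We have $U(f)=|f|^4$ for scalars and $|f|^4\le U(f)\le\frac32|f|^4$ for pairs. So \eqref{vir2} follows from \eqref{GN}, which also holds for pairs.
\end{proof}

\section{Local smoothing estimates with moving weights}\label{sec:smooth}

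In this section and the next, $\alpha\notin\Z$, and $I$ is a compact time interval.

\begin{definition}
A real function $b(t,s)$ on $I\times\R$ is \emph{$L$-slow} if $|b|\lesssim1$, $\pa_sb\geq0$, the function $(\pa_sb)^{1/2}$ is an $L$-weight at each time, and
\[
|\pa_tb|\lesssim L\,\pa_sb+e(t)\qquad\text{with}\quad\int_Ie(t)\,dt\lesssim1 .
\]
For $N\le L$, a family $\omega(t,\cdot)$ of $N$-weights is \emph{$(N,L)$-admissible} if $\omega\lesssim N$ and there are $L$-slow functions $b_1,b_2$ with $\omega(t,x)^2\lesssim N\pa_sb_j(t,x_j)$ for $j=1,2$.
\end{definition}

\begin{proposition}[Local smoothing]\label{prop:smooth}
There is $\eta_0>0$ with the following property. Let $\varphi$ have frequency in $[M/2,2M]$ and solve $i\pa_t\varphi=H\varphi+G$ on $I$, with $G\in L^1_tL^2_x$. Let $\omega$ be $(N,L)$-admissible with $L\le\eta_0M$. Then, for $t_0\in I$ and $R>0$,
\[
\|\varphi\|^2_{L^\infty_tL^2_x}+\frac MR\|\varphi\|^2_{L^2(I\times\{r\le R\})}+\frac MN\|\omega\varphi\|_{L^2_{t,x}}^2\lesssim\|\varphi(t_0)\|_2^2+\sup_{|\psi|\le\varphi^{[M]}}\int_I|\la G,\psi\ra|\,dt .
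\]
The constants depend only on $\alpha$ and on the constants in the definition.
\end{proposition}

\begin{proof}
By scaling let $M=1$. Call the right side $\Gamma$. The bound for $\|\varphi\|^2_{L^\infty L^2}$ is immediate.

\smallskip
{\bf Step 1: static weights.} Write $\|\chi_\rho\varphi\|_2^2=\la\na(\chi_\rho^2\varphi),\na H^{-1}\varphi\ra$. Lemma \ref{lem:w}(c) gives $\|\chi_\rho\varphi\|_2\lesssim\q(\chi_\rho\varphi)^{1/2}+\rho^{-1}\|\chi_\rho\varphi\|_2$. Hence $\|\chi_\rho\varphi\|_2^2\lesssim\q(\chi_\rho\varphi)$ for $\rho\ge\rho_0$, a large constant. Also
\[
\tfrac d{dt}\Im\la X_\rho\varphi,\varphi\ra=2\Re\la X_\rho\varphi,H\varphi+G\ra .
\]
By \eqref{Xpt} and \eqref{vir1} we obtain $\int_I(\q(\chi_\rho\varphi)+\|\chi_\rho\varphi\|_2^2)\,dt\lesssim\rho\Gamma$ for $\rho\ge\rho_0$. Taking $\rho=\rho_0$ and using Hardy's inequality,
\begin{equation}\label{kato}
\|\varphi/r\|_{L^2_{t,x}}^2\lesssim\Gamma .
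\end{equation}
These two estimates bound the second term for all $R$.

\smallskip
{\bf Step 2: a commutator on sectors.} Choose smooth real $\kappa_0,\kappa_1,\kappa_2$ with $\sum\kappa_k^2=1$ and $|\nabla^j\kappa_k|\lesssim\la x\ra^{-j}$. Let $\kappa_0$ have compact support, and let $\kappa_1,\kappa_2$ be supported in $\{r\ge1\}$ and in closed proper sectors. For $k=1,2$ let $\theta_k$ be a branch of the angle on a slightly larger sector, and put $f_k=e^{-i\alpha\theta_k}\kappa_k\varphi$. Then
\begin{equation}\label{fk}
(i\pa_t+\Delta)f_k=e^{-i\alpha\theta_k}\big(\kappa_kG+2\nabla\kappa_k\cdot\na\varphi+\varphi\Delta\kappa_k\big).
\end{equation}
Let $\gamma\in C_c^\infty(\R^2)$ be real and supported in $\{\xi_j>c\}$ or in $\{\xi_j<-c\}$, where $c>0$. Put $\psi_k=\gamma(-i\nabla)f_k$ and $p=(\pa_sb_j)^{1/2}(t,x_j)$. We claim that, for $L$ small depending on $\gamma$,
\begin{equation}\label{cone}
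\sum_{k=1,2}\|p\psi_k\|_{L^2_{t,x}}^2\lesssim\Gamma .
\end{equation}

Consider the case $\xi_j>c$; in the other case change the sign of $B$ below. The operator $B=\gamma(-i\nabla)b_j(t,x_j)\gamma(-i\nabla)$ has a kernel that decays rapidly in $x-y$. In the time derivative of $\sum_k\la Bf_k,f_k\ra$, the terms not involving the right side of \eqref{fk} are
\[
\sum_k\big(2\Re\la p^2\psi_k,-i\pa_j\psi_k\ra+\la\pa_tb_j\,\psi_k,\psi_k\ra\big).
\]
Choose $\ell\in c+C_c^\infty(\R^2)$ with $\ell\ge c$ and $\ell=\xi_j$ on the support of $\gamma$. Since $p$ is an $L$-weight, $\|[p,\ell(-i\nabla)]\psi_k\|_2\lesssim L\|p\psi_k\|_2$. So the displayed sum is at least $(2c-CL)\sum_k\|p\psi_k\|_2^2-Ce(t)\|\varphi\|_2^2$.

The term $\kappa_kG$ contributes $O(\Gamma)$ after integration in time. The term $\varphi\Delta\kappa_k$ contributes $O(\|\varphi/r\|_2^2)$. In the gradient term the kernel of $B$ is multiplied by
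\begin{equation}\label{cancel}
\sum_{k=1,2}\nabla\kappa_k(x)\kappa_k(y)e^{i\alpha(\theta_k(y)-\theta_k(x))}=O\big(\la x-y\ra\la x\ra^{-2}\big).
\end{equation}
To see \eqref{cancel}, suppose first that $|x|\gg1$ and $|x-y|\ll|x|$. Then the phase does not depend on $k$, and $\sum_k\kappa_k\nabla\kappa_k=0$ at $x$. In the remaining cases $\la x\ra\lesssim\la x-y\ra$ and the bound is trivial. By Lemma \ref{lem:w}(b) with the weight $\la x\ra^{-1}$, the gradient term is therefore $O(\|\varphi/r\|_2^2)$ as well. Integrating and using \eqref{kato} proves \eqref{cone}.

\smallskip
{\bf Step 3: ellipticity.} For small $\delta$, write $1=\vartheta(\xi/\delta)+(1-\vartheta(\delta\xi))+\sum\gamma(\xi)$, with finitely many $\gamma$ as in Step 2. Assume $N\le\delta$. First,
\[
\|\omega(1-\vartheta(-i\delta\nabla))f_k\|_2\lesssim\delta\|\omega\nabla f_k\|_2\lesssim\delta\|\omega\varphi\|_2 .
\]
Next put $\tilde\varphi=H^{-1}\varphi$, so that $f_k=-\Delta(e^{-i\alpha\theta_k}\kappa_k\tilde\varphi)+O(\la x\ra^{-1}(|\na\tilde\varphi|+|\tilde\varphi|))$. Since $\omega$ is a $\delta$-weight and $\omega\lesssim N$,
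\[
\|\omega\,\vartheta(-i\nabla/\delta)f_k\|_2\lesssim\delta^2\|\omega\varphi\|_2+N\|\varphi/r\|_2 .
\]
Finally $\|\omega\kappa_0\varphi\|_2\lesssim N\|\varphi/r\|_2$ and $\|\omega\psi_k\|_2^2\lesssim N\|p\psi_k\|_2^2$. Fix $\delta$ so that the terms $\delta\|\omega\varphi\|_2$ are absorbed, and then fix $\eta_0\le\delta$ so that \eqref{cone} holds. By \eqref{kato} and \eqref{cone}, $\|\omega\varphi\|_{L^2_{t,x}}^2\lesssim N\Gamma$.
\end{proof}

\begin{corollary}\label{cor:ls}
For $R>0$ we have $\int_\R\|e^{it\Omega}f\|^2_{L^2(r\le R)}\,dt\lesssim R\,\|\Omega^{1/2}H^{-1/4}f\|_2^2$.
\end{corollary}

\begin{proof}
The Hankel transform gives a representation $e^{ith(H)}f=\int_0^\infty e^{ith(\sigma)}f_\sigma\,d\sigma$. For increasing $h$, Plancherel's theorem in $t$ gives
\[
\int_\R\|e^{ith(H)}f\|_{L^2(r\le R)}^2\,dt=2\pi\int_0^\infty\|f_\sigma\|_{L^2(r\le R)}^2\frac{d\sigma}{h'(\sigma)} .
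\]
Compare $h=\sqrt{1+\sigma}$ with $h=\sigma$ on each dyadic interval, and use Proposition \ref{prop:smooth} with $G=0$.
\end{proof}

\section{The proof of the rigidity theorem}\label{sec:rigid}

In this section $v$ solves \eqref{NLS}, and constants may depend on its mass. The linear estimates above are applied to each component.

\subsection{The low frequencies as a weight}
For dyadic $N$ put
\[
\omega_N=k^3_N*|v_{\le N}|,\qquad W_N=\sup_{N'\le N}\omega_{N'},\qquad z_N=v_{>N/2}.
\]
Both $\omega_N$ and $W_N$ are $N$-weights with exponent $3$. By \eqref{ker},
\begin{equation}\label{W}
|v_{\le N}|+|v_N|\lesssim W_N\lesssim\min(N,\MM v),\qquad W_M\lesssim W_N+\MM v_{>N}\quad(M\ge N).
\end{equation}
The quantity to be controlled is
\[
Y(N)=Y(N,I)=\|z_N\|_{L^\infty_tL^2_x}+\|z_N\|_{L^4_{t,x}}+\|W_Nz_N\|_{L^2_{t,x}},
\]
with norms taken on $I\times\R^2$. We have $v_N=P_{\le N}z_N$ and $v_{>N}=P_{>N}z_N$, so $Y(N)$ also controls the same norms of $v_N$ and $v_{>N}$. By \eqref{W},
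\begin{equation}\label{double}
Y(2N)\lesssim Y(N)+Y(N)^2 .
\end{equation}

\begin{lemma}\label{lem:para}
If $\zeta$ has frequency $\ge M/2$, then at each time
\[
|\la F(v_{\le M}),\zeta\ra|\le\int|\na F(v_{\le M})|\,|\na H^{-1}\zeta|\,dx\lesssim\sum_{N\le M}\frac NM\|W_Nz_N\|_2\|W_N\zeta\|_2 .
\]
\end{lemma}

\begin{proof}
Write $F(v_{\le M})=\sum_{N\le M}F_N$ with $F_N=F(v_{\le N})-F(v_{\le N/2})$. The covariant Leibniz rule gives
\[
|\na F_N|\lesssim W_N\big(W_N|\na v_N|+v_N^{[N]}|\na v_{\le N}|\big).
\]
Apply Lemma \ref{lem:w}(b) with the weights $W_N$ and $v_N^{[N]}$. The bracket has $L^2$ norm
\[
\lesssim N\|W_Nv_N\|_2+N\|v_N^{[N]}W_N\|_2\lesssim N\|W_Nz_N\|_2 .
\]
Conclude by Lemma \ref{lem:w}(c).
\end{proof}

\begin{lemma}[Mass flux]\label{lem:flux}
If $Y(N)\le(L/N)^{3/4}$ for all $N\le L$, then $\omega_N$ is $(N,L)$-admissible for all $N\le L$, with constants independent of $I$.
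\end{lemma}

\begin{proof}
Put $P=P_{\le L}$ and $w=Pv$. For fixed $j$ and $s$ let
\[
h(y)=\arctan(L(s-y_j)),\qquad h'=\pa_sh,\qquad b(t,s)=\int h|w|^2\,dy .
\]
Then $\pa_sb=\int h'|w|^2$. Both $\sqrt{h'}$ and $\sqrt{\pa_sb}$ are $L$-weights with exponent $1$, and $h'+|w|\lesssim L$. The equation gives
\[
\pa_tb=2\Im\la Hw,hw\ra+2\mu\Im\la F(v),P(hw)\ra .
\]
The first term is at most $2\int h'|w||\na w|\lesssim L\pa_sb$, by Lemma \ref{lem:w}(b). For the second, write $P(hw)=hv-h\zeta+[P,h]w$ with $\zeta=(1-P^2)z_L$. Note that $\Im\la F(v),hv\ra=0$. Put
\[
e(t)=\|z_L\|_4^4+\Big(\sum_{N\le L}\frac NL\|W_Nz_N\|_2\Big)^2 .
\]
The hypothesis gives $\int_Ie\lesssim1$.

By \eqref{ker}, $|[P,h]w|\lesssim L^{-1}h'w^{[L]}$. Therefore
\[
|\la F(v),[P,h]w\ra|\lesssim L\int h'|w|\,w^{[L]}+\int|v_{>L}|^3W_L\lesssim L\pa_sb+e .
\]
Next, $|F(v)-F(w)|\lesssim W_L^2|v_{>L}|+|v_{>L}|^3$, so $|\la F(v)-F(w),h\zeta\ra|\lesssim e$. Finally,
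\[
|\la hF(w),\zeta\ra|\lesssim\int|\na F(w)||\na H^{-1}\zeta|+\int h'|w|^3|\na H^{-1}\zeta| .
\]
The first integral is $O(e)$ by Lemma \ref{lem:para}. By Cauchy-Schwarz and Lemma \ref{lem:w}(c), the second is $O((L\pa_sb)^{1/2}\|W_Lz_L\|_2)$. Thus $b$ is $L$-slow.

Let $b^N$ be defined in the same way with $\arctan(N(s-y_j))$ in place of $h$. For $N<L$ it is the convolution of $b$ in $s$ with the Poisson kernel of height $N^{-1}-L^{-1}$, so it is $L$-slow too. Moreover $\omega_N^2\lesssim k_N^3*|w|^2\lesssim N\pa_sb^N(t,x_j)$.
\end{proof}

\subsection{Long-time Strichartz estimates}

\begin{lemma}\label{lem:step}
For every $\nu>0$ there is $\varepsilon>0$ such that, if
\begin{equation}\label{hyp}
Y(N)\le\varepsilon(M/N)^{3/4}\quad\text{for all }N\le M,
\end{equation}
then
\begin{equation}\label{step}
Y(M)\le C\inf_{t\in I}\|z_M(t)\|_2+\nu\sup_{N\le M}(N/M)^{5/4}Y(N).
\end{equation}
\end{lemma}

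\begin{proof}
Let $L=\eta M$ with a small dyadic $\eta$, and take $\varepsilon=\eta^{5/4}$. Then Lemma \ref{lem:flux} applies, and $Y(L)\le\eta^{1/2}$. Define
\[
\|\psi\|_S=\|\psi\|_{L^4_{t,x}}+\sup_{N\le L}(M/N)^{1/2}\|W_N\psi\|_{L^2_{t,x}} .
\]
Let $\|G\|_*$ be the supremum of $\int_I|\la G,\psi\ra|\,dt$ over all $\psi$ of frequency $\ge M/2$ with $\|\psi\|_S\le1$. Suppose that $z$ has frequency $\ge M/2$ and solves $i\pa_tz=Hz+P_{>M/2}G$ with $G\in L^{4/3}_{t,x}$. We claim that
\begin{equation}\label{lin}
\|z\|_{L^\infty L^2}+\|z\|_S\lesssim\|z(t_0)\|_2+\|G\|_* .
\end{equation}

Apply Proposition \ref{prop:smooth} to $P_{M'}z$ for $M'\ge M/2$. By \eqref{ker}, the supremum there is $O(\|G\|_*\|z\|_S)$. Use $W_N^2\le\sum_{N'\le N}\omega_{N'}^2$ and sum the factors $(N/M')^{1/2}$ over $M'$. The norm $\|z\|_S$ is finite because $I$ is compact. Together with the identity for $\frac d{dt}\|z\|_2^2$, this proves \eqref{lin} with the extra term $\|z\|_{L^4_{t,x}}$ on the right. By the Strichartz estimate, \eqref{lin} therefore holds with $\|G\|_{L^{4/3}_{t,x}}$ in place of $\|G\|_*$.

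Now let $\|G'\|_{L^{4/3}_{t,x}}=1$. On each side of $t_0$, solve $i\pa_t\psi=H\psi+G'$ with zero data at the endpoint of $I$. Then
\[
\Big|\int\la z,G'\ra\,dt\Big|\le\|z(t_0)\|_2\|\psi(t_0)\|_2+\|G\|_*\|P_{>M/2}\psi\|_S\lesssim\|z(t_0)\|_2+\|G\|_* .
\]
This bounds $\|z\|_{L^4_{t,x}}$ and proves \eqref{lin}.

It remains to estimate $\|F(v)\|_*$. Let $y$ be the supremum in \eqref{step}, so that $y\le\varepsilon$. By \eqref{W} and $Y(L)\le\eta^{1/2}$,
\begin{equation}\label{gain}
\|W_N\psi\|_{L^2_{t,x}}\lesssim\min(N/M,\eta)^{1/2}\|\psi\|_S\qquad(N\le M).
\end{equation}
Hence $\|F(v)-F(v_{\le M})\|_*\lesssim\eta^{1/2}Y(M)+Y(M)^3\lesssim\eta^{1/2}y$. By Lemma \ref{lem:para},
\[
\|F(v_{\le M})\|_*\lesssim y\sum_{N\le M}(M/N)^{1/4}\min(N/M,\eta)^{1/2}\lesssim\eta^{1/4}y .
\]
Apply \eqref{lin} and \eqref{gain} to $z_M$, and choose $\eta$ small.
\end{proof}

Suppose from now on that the set $\KK$ of Proposition \ref{prop:rigid} is nonempty and precompact modulo dilations. It is invariant under the flow, and closed by stability. For a solution with data in $\KK$, divide the lifespan into intervals $J_k=[t_k,t_{k+1}]$, $k\in\Z$, with $t_0=0$ and $\|v\|_{L^4(J_k\times\R^2)}=1$. Put $N_k=|J_k|^{-1/2}$. Each $t_k$ depends continuously on the data. Hence the subset of $\KK$ where $N_0=1$ is compact, and $N_{k+1}\sim N_k$.

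We may choose $v$ so that $N_k\le1$ for all $k\ge0$. If $\sup_{k\ge0}N_k<\infty$, it suffices to rescale. Otherwise take $k_n\to\infty$ with $N_{k_n}=\max_{0\le k\le k_n}N_k$, and pass to a limit of the normalized data $v(t_{k_n})$. The limit has $N_k\le1$ for $k\le0$, and we apply the symmetry $(v_1,v_2)(t)\mapsto(\bar v_2,\bar v_1)(-t)$.

The rescaled restrictions $v|_{J_k}$ form a precompact subset of $C([0,1];L^2)\cap L^4_{t,x}$. So $Y(N,J_k)\lesssim1$, and uniformly in $k$,
\begin{equation}\label{tight}
\sup_{N\ge RN_k}Y(N,J_k)+\|v\|_{L^4(J_k\times\{r>R/N_k\})}\to0\qquad(R\to\infty).
\end{equation}
A \emph{block} is a finite union $I$ of consecutive intervals $J_k$ with $k\ge0$. We put $K(I)=\sum_{J_k\subset I}N_k^{3/2}$.

\begin{proposition}[Long-time estimate]\label{prop:long}
There is $\delta>0$ such that \eqref{step} holds with $\nu=\frac12$ whenever $I$ is a block with $K(I)\le\delta M^{3/2}$. Moreover, for all blocks and all $N$,
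\begin{equation}\label{long}
Y(N,I)^2+\|z_N\|^4_{L^4(I\times\R^2)}\lesssim1+K(I)N^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
We claim that, for suitable small $\varepsilon_1$ and $\delta$,
\begin{equation}\label{claim}
K(I)\le\delta M^{3/2}\quad\Longrightarrow\quad Y(M,I)\le\varepsilon_1 .
\end{equation}
We argue by induction on $M$ among the blocks contained in a fixed block. For small $M$ there is nothing to prove.

Assume \eqref{claim} at the scale $N$, and put $\kappa=\delta N^{3/2}$. If $N_k^{3/2}>\kappa$, then $Y(N,J_k)^2\le\varepsilon_1^2N_k^{3/2}/\kappa$, provided $\delta$ is small in terms of $\varepsilon_1$. Indeed, this follows from \eqref{tight} when $N/N_k$ is large, and from $Y(N,J_k)\lesssim1$ otherwise. The remaining intervals of a block $I$ can be grouped into $O(1+K(I)/\kappa)$ blocks with $K\le\kappa$. Adding up,
\begin{equation}\label{split}
Y(N,I)^2+\|z_N\|_{L^4(I\times\R^2)}^4\lesssim\varepsilon_1^2\big(1+K(I)/\kappa\big).
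\end{equation}

Let $K(I)\le\delta M^{3/2}$. By \eqref{split} for $N<M$ and by \eqref{double}, we have $Y(N,I)\le C_1\varepsilon_1(M/N)^{3/4}$ for all $N\le M$. Here $C_1\ge1$ does not depend on $\varepsilon_1$ or $\delta$. Take $\nu=1/(2C_1)$ in Lemma \ref{lem:step}, and $\varepsilon_1=\varepsilon/C_1$. Then
\[
Y(M,I)\le C\inf_t\|z_M(t)\|_2+\varepsilon_1/2 .
\]
Since $N_k\le\delta^{2/3}M$ on $I$, \eqref{tight} makes the first term at most $\varepsilon_1/2$ for small $\delta$. This proves \eqref{claim} and the first assertion, and \eqref{split} gives \eqref{long}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}\

\smallskip
{\bf Case I: $\sum_{k\ge0}N_k^{3/2}<\infty$.} Then $N_k\to0$, so $\|z_M(t)\|_2\to0$ as $t\to\infty$ for each $M$. Let $I\uparrow[0,\infty)$ in Proposition \ref{prop:long}. We get $Y(N)\lesssim1+N^{-3/4}$, and for large $M$,
\[
M^{5/4}Y(M)\le\tfrac12\sup_{N\le M}N^{5/4}Y(N).
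\]
Hence $\sup_t\|v_M(t)\|_2\lesssim M^{-5/4}$. It follows that $v$ is bounded, that $v$ and $F(v)$ are bounded in the form domain, and that $\q(v(t))\to0$.

The energy $\frac12\q(v)+\frac\mu4\int U(v)$ is conserved. Indeed, the derivative of the energy of $w=v_{\le M}$ equals
\[
\mu\Re\big\la F(w)-P_{\le M}F(v),\,-i(Hw+\mu P_{\le M}F(v))\big\ra .
\]
This tends to zero boundedly as $M\to\infty$, because the first entry tends weakly to zero in the form domain while $w\to v$ strongly there. By \eqref{GN} the energy is comparable to $\q(v)$. Therefore $v=0$, a contradiction.

\smallskip
{\bf Case II: $\sum_{k\ge0}N_k^{3/2}=\infty$.} We first flatten the peaks of $N_k$, by a closed form of the smoothing procedure of \cite{D2}. For a large integer $\ell$ let
\[
n_k=\max_{\mathcal W\ni k}\ \min_{j\in\mathcal W}N_j ,
\]
where $\mathcal W$ runs over the sets of $\ell$ consecutive nonnegative integers. Then $C^{-\ell}N_k\le n_k\le N_k$.

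If $n_k>n_{k+1}$, the optimal set for $k$ ends at $k$, and shifting it by one shows that $n_{k+1}=N_{k+1}$. Likewise $n_k<n_{k+1}$ implies $n_k=N_k$. So $n_k\ne n_{k+1}$ implies $n_k\sim n_{k+1}\sim N_k$, uniformly in $\ell$. Moreover, each set $\{k:n_k>\sigma\}$ is a union of runs of length at least $\ell$. Counting their endpoints and integrating over $0<\sigma<1$ gives
\[
\sum_{k<k_*}|n_{k+1}-n_k|\lesssim1+\ell^{-1}\sum_{k<k_*}n_k .
\]
Let $n(t)$ be piecewise linear with $n(t_k)=n_k$. Put $\rho(t)=R/n(t)$ with $R$ large, and $I=[0,t_{k_*}]$. Then
\begin{equation}\label{rho}
\int_I\frac{|\rho'|^2}\rho\,dt=R\int_I\frac{|n'|^2}{n^3}\,dt\lesssim R\Big(1+\ell^{-1}\sum_{k<k_*}n_k\Big).
\end{equation}

Choose a dyadic $M\sim K(I)^{2/3}$. Put $w=v_{\le M}$ and $Z(t)=\Im\la X_{\rho(t)}w,w\ra$, so that $|Z|\lesssim M$. Then
\[
Z'=2\Re\la X_\rho w,Hw+\mu F(w)\ra+2\mu\Re\la X_\rho w,\mathcal R\ra+O\Big(\frac{|\rho'|}\rho\q(\chi_\rho w)^{1/2}\Big),
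\]
where $\mathcal R=P_{\le M}(F(v)-F(w))-P_{>M}F(w)$. In the last term we used $r\chi(r)\lesssim1$. By \eqref{long}, $Y(N)+\|z_N\|_{L^4_{t,x}}^2\lesssim(M/N)^{3/4}$ for $N\le M$. Together with Lemma \ref{lem:para}, this gives
\[
\int_I|\la X_\rho w,\mathcal R\ra|\,dt\lesssim\|W_MX_\rho w\|_{L^2_{t,x}}+\|X_\rho w\|_{L^4_{t,x}} .
\]
Split $w$ at frequency $\rho^{-1}$ and use \eqref{Xpt} to get
\[
|X_\rho w|\lesssim\rho^{-1}\MM v+\sum_{N\le M}Nv_N^{[N]} .
\]
Since $\rho^{-1}\lesssim N_k\le1$ on $J_k$, the first term contributes $O(K(I)^{1/2})$. By \eqref{W}, the sum contributes $O(\sum_{N\le M}N(M/N)^{3/4})$. Both are $O(M)$.

Now use \eqref{vir2}, and absorb $\q(\chi_\rho w)^{1/2}$ at the cost of $C|\rho'|^2/\rho$. On $J_k$ we have $\rho\sim R/n_k\ge R/N_k$. By \eqref{tight}, for $R$ and $M$ large independently of $\ell$,
\[
\int_{J_k}\rho^{-1}\big(c\|w\|_4^4-C\|w\|^4_{L^4(r>\rho)}-C\rho^{-2}\big)\,dt\gtrsim n_k/R .
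\]
Integrating $Z'$ and using \eqref{rho}, we obtain
\[
R^{-1}\sum_{k<k_*}n_k\lesssim M+R+R\ell^{-1}\sum_{k<k_*}n_k .
\]
Fix $R$, and then $\ell\gg R^2$. It follows that $K(I)\le C^\ell\sum_{k<k_*}n_k\lesssim_{R,\ell}K(I)^{2/3}$. This is false for large $k_*$. \qed

\section{Concentration of Klein-Gordon waves}\label{sec:conc}

We now allow $\alpha=0$ again. A \emph{bounded sequence of waves} is a sequence of solutions of $(\pa_t^2+1+H)w_n=f_n$ on intervals $I_n$, with $\|\vec w_n\|_{L^\infty\EE}+\|f_n\|_{L^1L^2}\lesssim1$. The half-waves $\pi_\pm\vec w=\frac12(w\pm i\Omega^{-1}\pa_tw)$ satisfy
\[
(\pa_t\pm i\Omega)\pi_\pm\vec w=\pm\tfrac i2\Omega^{-1}f .
\]
By Duhamel's formula and Minkowski's inequality, space-time estimates for $e^{\mp it\Omega}$ extend to such sequences. We pass to subsequences without comment.

\subsection{An inverse Strichartz theorem}
A \emph{tube} of width $\lambda\ge1$ and velocity $V$ is a set
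\[
T=\{(t,x):\ 0\le t-t_0\le\lambda^2,\ |x-x_0-(t-t_0)V|\le\lambda\}.
\]

\begin{proposition}\label{prop:inv}
Let $w_n$ be a bounded sequence of waves with $\|w_n\|_{L^4(I_n\times\R^2)}\gtrsim1$. Then there are tubes $T_n$, of widths $\lambda_n$ and with $\sup_n|V_n|<1$, such that
\[
\|w_n\|_{L^2(T_n\cap(I_n\times\R^2))}\gtrsim\lambda_n .
\]
\end{proposition}

\begin{proof}
{\bf Step 1: $\alpha=0$.} The linear profile decomposition of \cite[Section 5]{KSV}, with a density argument, gives the following. Let $h_n$ be bounded in $H^1$. Up to an arbitrarily small error in $L^4_{t,x}$, the sequence $e^{-it\la\nabla\ra}h_n$ is a sum of a fixed finite number of space-time translates of bounded Lorentz boosts of waves
\[
e^{-it\la\nabla\ra}[\lambda_n^{-1}\phi(\cdot/\lambda_n)],\qquad\lambda_n\ge1,\quad\hat\phi\in C_c^\infty .
\]
Such a wave is $O(\lambda_n^{-1}\la t/\lambda_n^2\ra^{-1})$, and it decays rapidly for $|x|\gg\lambda_n+|t|/\lambda_n$. Up to a small error in $L^4$, it is thus dominated by $C\lambda_n^{-1}$ times the indicator of boundedly many tubes.

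Divide $I_n$ into $\ell$ intervals on which $\|f_n\|_{L^1L^2}\lesssim1/\ell$. Then $w_n$ is within $O(\ell^{-3/4})$ in $L^4$ of a piecewise homogeneous wave. Consequently $|w_n|\le C\sum_j\lambda_{n,j}^{-1}1_{T_{n,j}}+e_n$, with a fixed number of tubes and with $\|e_n\|_4$ as small as we wish. Square this, multiply by $|w_n|^2$ and integrate. One of the tubes has the required property.

\smallskip
{\bf Step 2: concentration in time.} Let $\alpha\notin\Z$, and drop the index $n$. By \eqref{ker}, if $P_{\le M}w$ concentrates on a tube, then $w$ concentrates on a spatial translate of it. By \eqref{str1}, $\|P_{>\Lambda_0}w\|_{L^4_{t,x}}\lesssim\Lambda_0^{-1/2}$. So we may assume that $w$ has frequency $\lesssim1$.

As in \cite{JKV}, we first locate a time interval. Put $h(t)=1_I(t)\|w(t)\|_4^3$, which is bounded in $L^{4/3}$, and $h_*=\sup_J|J|^{-1/4}\int_Jh$. The $TT^*$ argument and \eqref{disp} give
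\[
1\lesssim\Big(\int h(t)\|w(t)\|_4\,dt\Big)^2\lesssim\iint\frac{h(t)h(s)}{|t-s|^{1/2}}\,ds\,dt\lesssim h_*^{2/3}\int h\,(\MM h)^{1/3}\,dt\lesssim h_*^{2/3}.
\]
Here we bounded the inner integral by $C(\delta^{1/2}\MM h+\delta^{-1/4}h_*)$ and optimized in $\delta$. Thus there is an interval $J\subset I$, of length $\lambda^2$, with
\begin{equation}\label{timec}
\|w\|_{L^3(J;L^4)}\gtrsim\lambda^{1/6}.
\end{equation}
Since $\|w(t)\|_4\lesssim1$, we have $\lambda\gtrsim1$.

\smallskip
{\bf Step 3: localization in space.} Take a smooth partition of unity $(\kappa_j)_{j\geq0}$ whose supports $S_j$ have bounded overlap. Let $S_0\subset\{r\le R_0\}$ with $R_0=\lambda$. Let each other $S_j$ lie in a proper sector of an annulus $r\sim R_j\gtrsim\lambda$, with boundedly many $j$ for each dyadic scale, and let $|\nabla^i\kappa_j|\lesssim R_j^{-i}$. For large $\Lambda$ put
\[
g_j=\kappa_jP_{\le\Lambda R_j/\lambda^2}\,w .
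\]
By Corollary \ref{cor:ls}, summed over the $j$ with $R_j\lesssim\lambda^2M/\Lambda$ at each frequency $M$, we have $\|w-\sum g_j\|_{L^2(J\times\R^2)}\lesssim\lambda\Lambda^{-1/2}$. This difference is $O(\MM w)$, so it is bounded in $L^{10/3}_tL^5_x$. By interpolation its $L^3_tL^4_x$ norm is $O(\lambda^{1/6}\Lambda^{-1/12})$. Fix $\Lambda$ large. Then \eqref{timec} and H\"older's inequality give $\sum_j\|g_j\|_{L^4(J\times\R^2)}^4\gtrsim1$.

For $j\ne0$ put $\tilde g_j=e^{-i\alpha\theta}g_j$. By Lemma \ref{lem:w}(b),
\[
|\tilde g_j|+|\nabla_{t,x}\tilde g_j|\lesssim1_{S_j}(\MM w+\MM\pa_tw),\qquad
|(\pa_t^2+1-\Delta)\tilde g_j|\lesssim1_{S_j}(\lambda^{-2}\MM w+\MM f).
\]
So $\tilde g_j$ is a bounded free wave on $J$. Averaging the free Strichartz estimate over the initial time,
\[
\|g_j\|_{L^4(J\times\R^2)}\lesssim\lambda^{-1}\|\MM w+\MM\pa_tw\|_{L^2(J\times S_j)}+\|\MM f\|_{L^1(J;L^2(S_j))}.
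\]
The right side is bounded in $\ell^2_j$. Hence $\|g_j\|_{L^4(J\times\R^2)}\gtrsim1$ for some $j$. If $j\ne0$, apply Step 1 to $\tilde g_j$. If $j=0$, then $|g_0|\lesssim\lambda^{-1}$, so $\|g_0\|_{L^2(J\times S_0)}\gtrsim\lambda$ and we use a tube at rest.
\end{proof}

\subsection{Frames}
A \emph{frame} is a sequence $(\lambda_n,x_n,\xi_n)$ with $\xi_n\to\xi\in\R^2$. It is either a \emph{unit} frame, with $\lambda_n=1$ and $\xi_n=0$, or a \emph{wide} frame, with $\lambda_n\to\infty$. Put $V_n=\xi_n/\la\xi_n\ra\to V$ and
\[
\Theta_n=x\cdot\xi_n-t\la\xi_n\ra,\qquad s=t/\lambda_n^2,\qquad y=(x-x_n-tV_n)/\lambda_n .
\]
We use two kinds of frames.

$\bullet$ A frame is \emph{pinned} if $x_n=\xi_n=0$. We then put $\theta_n=0$ and $H_\infty=H$. Test functions are taken to be supported away from $y=0$.

$\bullet$ A frame \emph{escapes} on an interval $\JJ$ if
\[
|x_n|/\lambda_n\to\infty,\qquad\lambda_n^2|\xi_n|\lesssim|x_n|,\qquad(x_n+s\lambda_n^2V_n)\cdot x_n\ge\tfrac12|x_n|^2\quad(s\in\JJ).
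\]
We then let $\theta_n$ be a branch of the angle that is continuous on $\{x\cdot x_n>0\}$, and put $H_\infty=-\Delta+(V\cdot\nabla)^2$.

When $\alpha=0$ we translate the solutions in space so that unit frames are pinned and wide frames escape on $\R$.

In a unit frame put $G_na=e^{i\alpha\theta_n}a(s,y)$ and $w^\flat=G_n^{-1}w$. The \emph{limit equation} is \eqref{KG} with $H_\infty$ in place of $H$. In a wide frame put
\[
G_na=\frac{e^{i\alpha\theta_n}}{\lambda_n}\sum_\pm e^{\pm i\Theta_n}a_\pm(s,y),\qquad
w^\flat_\pm(s,y)=\frac{\lambda_n}2e^{-i\alpha\theta_n\mp i\Theta_n}\Big(w\pm\frac{i\pa_tw}{\la\xi_n\ra}\Big),
\]
so that $G_nw^\flat=w$. The limit equation is then
\begin{equation}\label{limit}
\pm2i\la\xi\ra\pa_sa_\pm=H_\infty a_\pm+\mu(|a_\pm|^2+2|a_\mp|^2)a_\pm .
\end{equation}
It comes from two computations. For a test function $\psi(s,y)$ and large $n$,
\begin{equation}\label{wkb}
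(\pa_t^2+1+H)\big(e^{i\alpha\theta_n+ik\Theta_n}\psi\big)=e^{i\alpha\theta_n+ik\Theta_n}\big[(1-k^2)\psi+\lambda_n^{-2}\big(H_\infty\psi-2ik\la\xi\ra\pa_s\psi+o(1)\big)\big].
\end{equation}
In a pinned frame this also holds, in $L^2_y$, for smooth functions of $s$ with values in $\mathcal D(H)$. Secondly,
\begin{equation}\label{harm}
F(G_na)=\lambda_n^{-3}e^{i\alpha\theta_n}\sum_{k=\pm1,\pm3}e^{ik\Theta_n}f_k,\qquad f_{\pm1}=(|a_\pm|^2+2|a_\mp|^2)a_\pm,\quad f_{\pm3}=a_\pm^2\bar a_\mp .
\end{equation}
For $k\ne0$ we have $e^{ik\Theta_n}\rightharpoonup0$ in the variables $(s,y)$, since $\pa_s\Theta_n=-\lambda_n^2/\la\xi_n\ra$. In particular,
\begin{equation}\label{L4lim}
\|G_na\|_{L^4_{t,x}}^4\to\iint U(a)\,dy\,ds\sim\|a\|_{L^4_{s,y}}^4 .
\end{equation}
In a pinned frame, $(a_+,\bar a_-)(2t)$ solves \eqref{NLS}. In an escaping frame we rescale time by $2\la\xi\ra$ and stretch the direction of $V$ by $\la\xi\ra$. This gives \eqref{NLS} with $\alpha=0$ and with mass $\la\xi\ra\|a\|_2^2$.

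\begin{lemma}[Local compactness]\label{lem:loc}
Let the frame be pinned, or escape on a compact interval $\JJ$. If $w_n$ is a bounded sequence of waves on $\lambda_n^2\JJ$, then $w_n^\flat$ is precompact in $L^2(\JJ\times\{|y|\le R\})$ for every $R$.
\end{lemma}

\begin{proof}
For unit frames this is Rellich's theorem. Let the frame be wide. It suffices to write $w_n^\flat$ as a precompact sequence plus $O(\Lambda^{-1/2})$, for every large $\Lambda$. Note that
\[
w\pm i\la\xi_n\ra^{-1}\pa_tw=(1\pm\la\xi_n\ra^{-1}\Omega)\pi_+\vec w+(1\mp\la\xi_n\ra^{-1}\Omega)\pi_-\vec w .
\]

First let $\alpha=0$. We treat $\pi_+\vec w_n$, as the other half-wave is symmetric. The convex symbol $\sigma(\zeta)=\la\zeta\ra-V_n\cdot\zeta$ satisfies $|\nabla\sigma|\gtrsim\Lambda/\lambda_n$ on $\{|\zeta-\xi_n|>\Lambda/\lambda_n\}$. Split this set according to the index and sign of the largest $\pa_j\sigma$. For $h$ with Fourier support in one piece, the substitution $\zeta_j\mapsto\sigma$ and Plancherel's theorem give
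\[
\sup_{x_j}\|e^{-it\sigma(-i\nabla)}h\|^2_{L^2_{t,x'}}\lesssim\lambda_n\Lambda^{-1}\|h\|_2^2,
\]
where $x'$ is the other coordinate. So these frequencies contribute $O_R(\Lambda^{-1/2})$ to $w_n^\flat$. The remaining frequencies contribute $O(\Lambda/\lambda_n)$ to $w^\flat_{n,-}$. To $w^\flat_{n,+}$ they contribute functions with $y$-frequency at most $\Lambda$ and with bounded variation from $\JJ$ to $L^2$. Such functions are locally precompact.

For a pinned frame argue in the same way, cutting at frequency $\Lambda/\lambda_n$ and using Corollary \ref{cor:ls}.

For an escaping frame put $D_n=|x_n|$. Choose a cutoff $\kappa_n$ at scale $D_n$, supported in $\{x\cdot x_n\geq D_n^2/8,\ r\lesssim D_n\}$ and equal to one on the region considered. Let $\Pi_n=P_{\le\Lambda D_n/\lambda_n^2}$ if $\Lambda D_n\le\lambda_n^2$, and $\Pi_n=1$ otherwise. By Corollary \ref{cor:ls}, $(1-\Pi_n)w_n$ contributes $O(\Lambda^{-1/2})$. Also $\|[H,\kappa_n]\Pi_nw_n\|_2\lesssim\Lambda\lambda_n^{-2}$. Thus $e^{-i\alpha\theta_n}\kappa_n\Pi_nw_n$ is a bounded sequence of free waves on $\lambda_n^2\JJ$, and the first case applies.
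\end{proof}

For data $d\in\EE$ we define $d^\flat$ by the formulas above at $t=0$. In a unit frame $G_n^{-1}$ is applied to both components. If $d_n$ is bounded in $\EE$, a weak $L^2$ limit $\phi$ of $d_n^\flat$ is called its \emph{profile}. In a unit frame $\phi$ belongs to the energy space of $H_\infty$.

\begin{lemma}\label{lem:ext}
Let $u_n$ be solutions of \eqref{KG}, bounded in $\EE$, with $\|u_n\|_{L^4(I_n\times\R^2)}=1$. Then there are $t_n\in I_n$ and a frame in which $\vec u_n(t_n)$ has a nonzero profile. The frame is pinned, or it escapes on $[0,\infty)$ or on $(-\infty,0]$.
\end{lemma}

\begin{proof}
By \eqref{L1L2}, Proposition \ref{prop:inv} provides tubes $T_n$. Start time at the beginning of $T_n$. If $\lambda_n$ is bounded, $T_n$ lies in a bounded region of a unit frame that is pinned or escapes on $\R$. Otherwise let $D_n$ be the largest distance from the axis of $T_n$ to the origin. If $D_n\lesssim\lambda_n$, then $T_n$ lies in a bounded region of a pinned wide frame.

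Suppose that $D_n/\lambda_n\to\infty$. We have $\lambda_n^2|V_n|\le2D_n$, and the axis is within distance $\delta D_n$ of the origin for a time $O(\delta\lambda_n^2)$. Since $\|u_n(t)\|_2\lesssim1$, these times can be discarded for small $\delta$. Cut the rest into pieces of duration at most $\delta\lambda_n^2/4$. On one of them the $L^2$ norm is still $\gtrsim\lambda_n$, and the frame based at the start of that piece escapes during it.

In all cases, $u_n^\flat$ has $L^2$ norm $\gtrsim1$ on a fixed set $\JJ\times\{|y|\le R\}$. Using $\|u_n(t)\|_2\lesssim1$ again, we may shrink $\JJ$ so that $\lambda_n^2\JJ\subset I_n$. By Lemma \ref{lem:loc}, $u_n^\flat(s)$ has a nonzero limit for some $s\in\JJ$. Move the base point of the frame along its axis to that time. If the frame is not pinned, we may assume that $x_n\cdot V_n$ has a fixed sign, and then the frame escapes on a half-line.
\end{proof}

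\subsection{Superposition}
We now turn a profile $\phi$ into data for \eqref{KG}. For a test function $\psi(y)$ define, at $t=0$,
\[
p_n(\psi)=G_n\psi\quad\text{(unit frame)},\qquad p_n(\psi)=\big(G_n\psi,\,-i\la\xi_n\ra G_n(\psi_+,-\psi_-)\big)\quad\text{(wide frame)}.
\]
Then $p_n(\psi)^\flat=\psi$. In a wide frame $\|G_n\psi\|_{L^4_x}\to0$, and $(1+H)G_n\psi=\la\xi_n\ra^2G_n\psi+O(\lambda_n^{-1})$ in $L^2$. Therefore
\[
\la d,p_n(\psi)\ra_\EE=2\la\xi_n\ra^2\la d^\flat,\psi\ra+O_\psi(\lambda_n^{-1}\|d\|_\EE).
\]
Put $p_n=p_n(\phi^n)$, where the test functions $\phi^n$ converge to $\phi$ sufficiently slowly. The convergence is in $L^2$ for wide frames and in the energy space for unit frames. If $d_n$ has profile $\phi$, then $d_n-p_n$ has profile zero, and
\begin{equation}\label{dec}
\begin{split}
\|d_n\|_\EE^2&=\|p_n\|_\EE^2+\|d_n-p_n\|_\EE^2+o(1),\\
E(d_n)&=E(p_n)+E(d_n-p_n)+o(1).
\end{split}
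\end{equation}
For wide frames this follows from the preceding remarks, and $E(p_n)\to\la\xi\ra^2\|\phi\|_2^2$. For unit frames it follows from weak convergence and the Brezis-Lieb lemma, and $E(p_n)$ tends to the energy of $\phi$ for the limit equation.

\begin{proposition}\label{prop:sup}
Let $\JJ=[0,S]$ or $[0,\infty)$, and let the frame be pinned or escape on $\JJ$. Let $a\in L^4(\JJ\times\R^2)$ solve the limit equation with data $\phi$. Let $b_n$ be solutions of \eqref{KG}, bounded in $L^\infty\EE$ and in $L^4_{t,x}$, whose data have profile zero. Then the solutions $u_n$ with data $p_n+\vec b_n(0)$ satisfy
\[
\|u_n-G_na-b_n\|_{L^4(\lambda_n^2\JJ\times\R^2)}\to0 .
\]
If the frame is wide and pinned, $\JJ$ is compact and $b_n=0$, then also
\begin{equation}\label{unif}
\sup_{t\in\lambda_n^2\JJ}\big\|\pi_\pm\vec u_n(t)-\lambda_n^{-1}e^{\mp it}a_\pm(t/\lambda_n^2,\cdot/\lambda_n)\big\|_2\to0 .
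\end{equation}
The same holds backward in time.
\end{proposition}

\begin{proof}
We treat wide frames first.

\smallskip
{\bf Step 1: $b_n^\flat\to0$ locally.} By \eqref{L1L2} and Lemma \ref{lem:loc}, $b_n^\flat\to b$ in $L^2_{loc}$ for some $b\in L^\infty L^2$. The functions $\beta_n=\lambda_ne^{-i\alpha\theta_n}b_n$ are bounded in $L^4_{s,y}$, and $e^{\mp i\Theta_n}\beta_n\rightharpoonup b_\pm$. Hence $b\in L^4$, and $\beta_n-\sum_\pm e^{\pm i\Theta_n}b_\pm\to0$ in $L^3_{loc}$. By \eqref{harm},
\[
e^{\mp i\Theta_n}F(\beta_n)\rightharpoonup(|b_\pm|^2+2|b_\mp|^2)b_\pm\quad\text{in }L^{4/3}.
\]
Test the equation for $b_n$ against $\lambda_n^{-1}e^{i\alpha\theta_n\pm i\Theta_n}\psi$, where $\psi$ need not vanish at $s=0$. In a pinned frame we let $\psi$ take values in $\mathcal D(H)$. The boundary term is a bounded multiple of $\la b^\flat_{n,\pm}(0),\psi(0)\ra$ plus $o(1)$, so it tends to zero. By \eqref{wkb}, $b$ is a weak solution of \eqref{limit} with zero data. It therefore satisfies Duhamel's formula, and uniqueness in $L^4$ gives $b=0$. Approximating $a$ in $L^4$ by test functions, we conclude that
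\begin{equation}\label{cross}
\|F(G_na+b_n)-F(G_na)-F(b_n)\|_{L^{4/3}_{t,x}}\to0 .
\end{equation}

{\bf Step 2: a linear approximation.} Let $a_n$ solve $(\pa_t^2+1+H)a_n=-\mu F(G_na)$ with data $p_n$. We claim that $\|a_n-G_na\|_{L^4_{t,x}}\to0$.

Use the expansion \eqref{harm}. By the Strichartz estimates for both equations, we may replace $\phi$ and the $f_k$ by test functions, with $f_k$ supported in $s>0$. We then replace $a$ by the solution of the linear version of \eqref{limit} with sources $\mu f_{\pm1}$.

For $k=\pm3$, the function $\mu(k^2-1)^{-1}\lambda_n^{-3}e^{i\alpha\theta_n+ik\Theta_n}f_k$ produces the $k$-th source up to $o(1)$ in $L^1L^2$, by \eqref{wkb}. It tends to zero in the norms on the left of \eqref{str1}. So these sources can be dropped.

Fix $T$. On $0\le s\le T$ compare $a_n$ with $G_na$ if the frame is pinned, and with $G_n(\vartheta(y/R)a)$ if it escapes. By \eqref{wkb}, the sources differ by $o(1)+O_T(R^{-1})$ in $L^1L^2$, and the data differ by $o(1)$ in $\EE$. This proves the claim for $s\le T$.

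For the remaining times, note that the data and the sources have size $O(\lambda_n)$ in $L^1_x$ and $L^1_{t,x}$, and size $O(1)$ in $\EE$ and $L^1L^2$. For large $T$, \eqref{disp} gives $\|P_{\le\Lambda}a_n(t)\|_4\lesssim_\Lambda(\lambda_n/t)^{1/2}$ when $s\ge T$. With \eqref{str1},
\[
\|a_n\|_{L^4(\{s\ge T\})}\lesssim C_\Lambda T^{-1/4}+\Lambda^{-1/2}.
\]
The tail of $a$ in $L^4$ is also small, so the claim follows.

\smallskip
By \eqref{cross} and Step 2, $a_n+b_n$ solves \eqref{KG} up to $o(1)$ in $L^{4/3}_{t,x}$, and stability gives the first assertion. On compact $\JJ$ all the comparisons also hold in $\|\cdot\|_{1/2}$, uniformly in time. This norm controls $\pi_\pm$ in $L^2$, which gives \eqref{unif}.

In a unit frame there are no phases. In Step 1, $b$ is a finite energy solution with zero data, so $b=0$. Step 2 is immediate if the frame is pinned. If it escapes, we reduce to test functions as before. Then $G_na$ solves the linear equation exactly on $[0,T]$ for large $n$, by finite speed of propagation. The tail estimate is unchanged.
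\end{proof}

\section{Proof of Theorems \ref{thm:def} and \ref{thm:foc}}\label{sec:proof}

Let $\Sigma(E)$ be the supremum of $\|u\|_{L^4(\R\times\R^2)}$ over the solutions in $\GG$ with energy at most $E$. By \eqref{L1L2} and Lemma \ref{lem:var}, it remains to show that $\Sigma(E)<\infty$ for $E<E_*$. This holds for small $E$. Suppose that
\[
E_c=\sup\{E<E_*:\Sigma(E)<\infty\}<E_* .
\]
We run the argument first for $\alpha=0$. When $\alpha\notin\Z$ we may thus use the theorems for $\alpha=0$.

\begin{proposition}[Compactness]\label{prop:PS}
Let $u_n$ be solutions in $\GG$ with $\limsup E(\vec u_n)\le E_c$, whose $L^4$ norms on $t\ge0$ and on $t\le0$ both tend to infinity. Then there are $t_n\ge0$ with $\|u_n\|_{L^4([0,t_n]\times\R^2)}\le1$, a pinned frame and a profile $\phi$ such that
\[
\|\vec u_n(t_n)-p_n\|_\EE\to0,\qquad E(p_n)\to E_c .
\]
The solution of the limit equation with data $\phi$ has infinite $L^4$ norm in both time directions. For $\alpha=0$ this holds after spatial translations, and the frame is a unit frame.
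\end{proposition}

\begin{proof}
Lemma \ref{lem:ext} provides $t_n$, a frame and a profile $\phi\ne0$. The norms of $u_n$ on both sides of $t_n$ still diverge. Put $r_n=\vec u_n(t_n)-p_n$. By \eqref{dec} and the properties of $\GG$, both $p_n$ and $r_n$ belong to $\GG$ for large $n$, and
\[
0<e:=\lim E(p_n)\le E_c,\qquad\limsup E(r_n)\le E_c-e .
\]
So the solutions $b_n$ with data $r_n$ are bounded in $L^4(\R\times\R^2)$. Let $a$ solve the limit equation with data $\phi$.

Suppose that the frame escapes on a half-line. Then $a\in L^4(\R\times\R^2)$. For a unit frame this is the case $\alpha=0$ of the theorems. For a wide frame it is Theorem A, since $\la\xi\ra\|\phi\|_2^2\le e<E_*$. Proposition \ref{prop:sup} now bounds $u_n$ on one side of $t_n$, a contradiction. We never have to follow the profile in the other direction, where it may hit the solenoid.

Hence the frame is pinned, and the same reasoning shows that $a$ has infinite norm in both directions. Suppose that $e<E'<E_c$. Proposition \ref{prop:sup} with $b_n=0$, together with \eqref{L4lim}, would bound the norm of $a$ by $C\Sigma(E')$ on every compact part of its lifespan. Therefore $e=E_c$, and $r_n\to0$.
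\end{proof}

We shall use the following consequence of stability, for both \eqref{KG} and \eqref{NLS}.

\smallskip
$(*)$ \emph{Suppose that a sequence of solutions converges at times $t_n\ge0$ to data whose solution has infinite $L^4$ norm backward in time, and that the $L^4$ norms on $[0,t_n]$ are bounded. Then a subsequence converges at time $0$.}
\smallskip

Indeed, the numbers $-t_n$ must stay in a compact part of the lifespan of the limit solution, so continuous dependence applies.

\smallskip
{\bf Step 1: wide frames do not occur.} Let $\alpha\notin\Z$, and let $\KK$ be the set of Proposition \ref{prop:rigid} with $m=E_c$. We identify \eqref{NLS} with the pinned case of \eqref{limit}, and show that $\KK$ is precompact modulo dilations.

Take $\phi_n\in\KK$, with solutions $a^n$. Choose compact intervals $\JJ_n$ on which $a^n$ has $L^4$ norm at least $n$ on each side of $0$. For each fixed $n$, apply Proposition \ref{prop:sup} to $a^n$ in a pinned wide frame with zero remainder, and choose a sufficiently large width $\lambda_n$. We obtain solutions $u_n$ in $\GG$ with $E(\vec u_n)\le E_c+1/n$, for which \eqref{unif} holds on $\JJ_n$ with error at most $1/n$. By \eqref{L4lim} we may also arrange that
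\[
\Big|\,\|u_n\|^4_{L^4(\lambda_n^2\JJ\times\R^2)}-\iint_{\JJ\times\R^2}U(a^n)\Big|\le\frac1n\qquad\text{for all intervals }\JJ\subset\JJ_n .
\]

Proposition \ref{prop:PS} gives times $t_n=\lambda_n^2s_n$, with $s_n\in\JJ_n$ and $\|a^n\|_{L^4([0,s_n]\times\R^2)}\lesssim1$. Whether its frame is unit or wide, the half-waves $\pi_\pm\vec u_n(t_n)$ converge in $L^2$ after a common dilation. By \eqref{unif}, so does $a^n(s_n)$ along a subsequence. The limit belongs to $\KK$, which is closed. By $(*)$, $\phi_n$ converges after dilations.

Proposition \ref{prop:rigid} now shows that $\KK$ is empty. So the frame in Proposition \ref{prop:PS} is always a unit frame.

\smallskip
{\bf Step 2: a solution with compact orbit.} By the definition of $E_c$ and a time translation, there is a sequence as in Proposition \ref{prop:PS}. Its profile generates a solution $u$ in $\GG$, of energy $E_c$, with infinite $L^4$ norm in both directions. Apply Proposition \ref{prop:PS} and $(*)$ to arbitrary time translates of $u$. We find that
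\[
\{\vec u(t,\cdot+x(t)):t\in\R\}\quad\text{is precompact in }\EE
\]
for some function $x(t)$, with $x(t)=0$ when $\alpha\notin\Z$. The closure of this set does not contain zero. By continuous dependence,
\begin{equation}\label{lower}
\int_t^{t+1}\|u(\tau)\|_4^4\,d\tau\gtrsim1,\qquad|x(t)-x(t')|\lesssim1\quad\text{for }|t-t'|\le1 .
\end{equation}
In particular we may take $x(t)$ to be Lipschitz.

When $\alpha=0$, the conserved momentum $\mathbf P=-\Re\int\nabla u\,\pa_t\bar u\,dx$ vanishes. This is the usual Lorentz argument. Small boosts of $u$ are finite energy solutions whose data depend continuously on the boost, and $(E,\mathbf P)$ transforms as a Lorentz vector. (See \cite[Section 3]{KSV}; the proof by the energy-momentum tensor is the same for complex solutions.) If $\mathbf P\ne0$, a small boost gives a solution in $\GG$ with energy below $E_c$ and with the same infinite $L^4$ norm, which is impossible.

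\smallskip
{\bf Step 3: the virial argument.} Centre $X_\rho$ at $x(t)$ and put $Z(t)=-\rho\Re\la X_\rho u,\pa_tu\ra$, so that $|Z|\lesssim\rho$. Since $X_\rho$ is skew-adjoint,
\[
Z'=\rho\Re\la X_\rho u,Hu+\mu F(u)\ra-x'(t)\cdot\mathbf P+o(1).
\]
Here $o(1)\to0$ as $\rho\to\infty$, uniformly in $t$, by compactness. The momentum term is absent if $\alpha\notin\Z$ and zero if $\alpha=0$. For $\mu=-1$, Lemma \ref{lem:var} and \eqref{GN} give $\|u\|_2^2\le2E_c<\m$. So \eqref{vir2} and compactness yield
\[
c\int_0^T\|u\|_4^4\,dt\le C\rho+o(1)\,T .
\]
The computation is justified by performing it for $P_{\le M}u$ and letting $M\to\infty$ in the integrated inequality. Taking first $\rho$ and then $T$ large contradicts \eqref{lower}. Hence $E_c=E_*$, and Theorems \ref{thm:def} and \ref{thm:foc} are proved. \qed

\end{document}
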